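\documentclass[letterpaper]{article}

\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EV}{\mathbb E}
\newcommand{\alg}{\mathit{ALG}}
\newcommand{\gdy}{\mathit{GDY}}
\newcommand{\wgdy}{\mathit{WGDY}}
\newcommand{\iwa}{\mathit{IWA}}
\newcommand{\pair}{\mathit{PAIR}}
\newcommand{\dta}{\mathit{DTA}}

\begin{document}

\title{Short Proofs for Online Coalition Formation\\ under Random Arrival or Coalition Dissolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online coalition formation, $n$ agents with additively separable preferences appear one at a time and must be grouped so that social welfare is large.
Bullinger and Romen proved that deterministic algorithms attain a competitive ratio of $\Theta\left(\frac1n\right)$ in two models.
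Under random arrival, alternating between waiting and greedy steps attains this ratio, whereas the greedy algorithm only attains $\Theta\left(\frac1{n^2}\right)$.
When coalitions may be dissolved, a threshold algorithm attains it, and no algorithm is asymptotically better.

We give short, self-contained proofs of these results for the same algorithms.
The guarantees follow from comparing an algorithm directly with the total positive weight of the game.
The upper bounds follow from two geometric series and from an adversary who makes a single move.
The proofs also show that plainer algorithms suffice.
Pairing consecutive agents is $\frac1n$-competitive under random arrival.
Under dissolution, greedy matching is $\frac1{2(n-1)}$-competitive, and no deterministic algorithm exceeds $\frac2{n-1}$.
\end{abstract}

\section{Introduction}

An additively separable hedonic game is a complete graph on $n$ agents with edge weights of either sign.
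The social welfare of a partition is twice the weight of the edges inside its coalitions.
In the online problem of \citet{FMM21}, each agent must be placed when she arrives, and no placement can be undone.
The best competitive ratio then depends on the range of the weights, and it is not bounded away from zero even for fixed $n$.

The main result of \citet{BR26} is that this dependence disappears in two variants of the problem.
It consists of the following statements.
\begin{itemize}
\item In the \emph{random arrival model}, the greedy algorithm has competitive ratio $\Theta\left(\frac1{n^2}\right)$.
Their waiting greedy algorithm, which knows $n$, and their iterated waiting algorithm, which does not, have competitive ratio $\Theta\left(\frac1n\right)$.
\item In the \emph{free dissolution model}, their dissolution threshold algorithm is $\frac1{(3+2\sqrt2)n}$-competitive, and no deterministic algorithm has a competitive ratio above $\frac{12}n$.
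\end{itemize}
We prove all of these statements, for unrestricted weights and every $n\ge2$, without using any earlier result.

For random arrival, the original proof transfers the guarantee from known to unknown $n$ by estimating the optimum of a random subgame.
Its upper bounds are three separate computations with hypergeometric probabilities, two of which rest on further lemmas about binomial coefficients.
We show instead that the greedy steps of any waiting algorithm earn, on average, at least the mean positive part of an edge weight.
It then only remains to count these steps.
For the upper bounds, we let coin flips determine the hard instance, after which each bound is a one-line sum.

For free dissolution, the original guarantee passes through maximum weight matchings.
One argument charges an optimal matching to chains of replaced edges, and a second compares this matching with an optimal partition by factorizing the complete graph.
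We need neither: one inequality per edge, summed over all edges, gives a better constant.
The original impossibility result uses an adversary that adapts in every round, with weights as large as $n^n$.
Ours adapts once and uses the weights $-1$, $0$, and $1$.

\section{Related Work}

We describe the earlier results closest to ours and identify the ideas that we take from them.

\subsection{Coalition Formation in Hedonic Games}

Additively separable hedonic games are due to \citet{BJ02}.
Even offline, it is NP-hard to approximate their maximum welfare within a factor of $n^{1-\epsilon}$ \citep{FKV22}, and this remains true for weights in $\{-1,0,1\}$ \citep{BCS25}.

The two models studied here come from \citet{BR26}, as do four ingredients of our proofs.
First, their analysis of the waiting greedy algorithm observes that the $j$th greedy agent finds one of her $j$ best waiting partners alone.
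We use this in Lemma~\ref{lem:lower}.
Second, the game in Lemma~\ref{lem:upper} is their hard instance, with coin flips in place of an equal split of the agents.
Third, for known and even $n$, they analyze the rule that offers the agent in position $\frac n2+i$ to the agent in position $i$.
Our pairing algorithm is this rule with consecutive positions, which removes the need to know $n$.
Fourth, their adversary for free dissolution neutralizes a pair by giving its members weights of opposite sign.
In Theorem~\ref{thm:impossible}, we apply this cancellation once, to coalitions of every size.

\subsection{Online Algorithms}

Under random arrival, there are randomized algorithms with a constant competitive ratio for weighted matching, both for known $n$ \citep{EFGT22} and for unknown $n$ \citep{BRS25}.
Combined with the reduction of \citet{BR26}, they give another route to a guarantee of $\Omega\left(\frac1n\right)$ for coalition formation.
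This route needs randomization and the analysis of those algorithms.

Free dissolution extends the free disposal of \citet{FKM09}.
Replacing an edge only by a sufficiently heavier one goes back to \citet{FKM05} and \citet{McG05}.
For edge arrivals, McGregor's ratio of $\frac1{3+2\sqrt2}$ is optimal among deterministic algorithms \citep{Var11}, and \citet{CTV15} gave a primal-dual proof of his guarantee.
Our inequality~\eqref{eq:key} is a dual feasibility condition of the kind familiar from such analyses.
The simplification comes from summing it over all edges, rather than over the edges of an optimal matching.

\section{Preliminaries}

This section fixes the notation and the two models.

\subsection{Additively Separable Hedonic Games}

A \emph{game} is a pair $G=(N,w)$, where $N$ is a set of $n\ge2$ agents and $w\colon\binom N2\to\mathbb Q$ assigns a weight to each edge.
The parts of a partition $\pi$ of $N$ are its \emph{coalitions}, and an agent in a singleton coalition is \emph{alone}.
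We write $w(\pi)$ for the total weight of the edges inside coalitions.
The \emph{social welfare} of $\pi$ is $2w(\pi)$.
The factor~$2$ cancels in every ratio, so we work with $w(\pi)$.
As usual, symmetry of the weights is no restriction, because averaging the valuations that two agents have for each other preserves welfare.
A \emph{matching} is a partition whose coalitions have at most two members.

Let $w^+(e):=\max\{w(e),0\}$, and define
\[
P:=\sum_{e\in\binom N2}w^+(e)\qquad\text{and}\qquad \omega:=P\Big/\binom n2 .
\]
A partition $\pi^*$ of maximum weight satisfies $w(\pi^*)\le P$.
This is the only upper bound on the optimum that our guarantees for coalition formation use.

\subsection{Online Coalition Formation}

In step $i$, the $i$th agent arrives and reveals the weights of her edges to the earlier agents.
An algorithm either leaves her alone or adds her to an existing coalition.
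Under \emph{free dissolution}, it has a third option: it may split one coalition into singletons and pair the new agent with one of them.
All algorithms are deterministic.
They do not know $n$ unless we say so.

The \emph{gain} of a move is the resulting change in the weight of the partition.
The \emph{greedy algorithm} ($\gdy$), which we consider without dissolution, makes a move of maximum gain if this gain is positive, and leaves the new agent alone otherwise.
Here and below, ties may be broken in any way.

\subsection{Competitive Analysis}

Let $\alg(G,\sigma)$ be the output of an algorithm on the game $G$ with arrival order $\sigma$.
In the \emph{random arrival model}, $\sigma$ is uniformly random and dissolution is not allowed.
In the \emph{free dissolution model}, $\sigma$ is adversarial.
The respective \emph{competitive ratios} are
\[
c_\alg:=\inf_G\frac{\EV_\sigma[w(\alg(G,\sigma))]}{w(\pi^*)}
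\qquad\text{and}\qquad
c_\alg:=\inf_{G,\sigma}\frac{w(\alg(G,\sigma))}{w(\pi^*)} ,
\]
where $G$ ranges over the games with $n$ agents, $\frac00:=1$, and $\frac x0:=0$ for $x<0$.
An algorithm is \emph{$c$-competitive} if $c_\alg\ge c$.

\section{Random Arrival Model}

We treat all algorithms that alternate between waiting and greedy steps at once.

\begin{definition}[Waiting algorithms]
The \emph{waiting algorithm} with schedule $m_0,m_1,\dots$ of positive integers divides the steps into consecutive \emph{phases}.
Phase $i$ has $m_i$ \emph{waiting steps} followed by $m_i$ \emph{greedy steps}.
In a waiting step, the new agent is left alone.
In a greedy step, she joins a coalition of the current phase with maximum gain if this gain is positive, and is left alone otherwise.
The input may end during a phase.
\end{definition}

The \emph{waiting greedy algorithm} ($\wgdy$) of \citet{BR26} is the case $m_0=\frac n2$, for known and even~$n$.
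Their \emph{iterated waiting algorithm} ($\iwa$) is the case $m_i=2^i$.
We call the case $m_0=m_1=\dots=1$ the \emph{pairing algorithm} ($\pair$).
It matches the first agent with the second, the third with the fourth, and so on, whenever the weight is positive.

\begin{theorem}\label{thm:random}
Under random arrival,
\[
\frac2{n(n-1)}\le c_\gdy\le\frac8{n(n-1)},\qquad
\frac1{n-1}\le c_\wgdy\le\frac4n,\qquad
\frac2{3n}\le c_\iwa\le\frac4n,\qquad
\frac1n\le c_\pair\le\frac4n .
\]
\end{theorem}

The guarantee for $\pair$ already shows that a deterministic algorithm achieves $\Omega\left(\frac1n\right)$ without knowing $n$, and it takes one line.
Each of the $\lfloor n/2\rfloor$ proposed pairs is a uniformly random edge, so the expected weight is $\lfloor n/2\rfloor\,\omega\ge\frac Pn$.
The first lemma extends this computation to every schedule.

\subsection{Performance Guarantees}

\begin{lemma}\label{lem:lower}
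If $s$ of the $n$ steps of a waiting algorithm are greedy, then its output has expected weight at least $s\omega$.
\end{lemma}

\begin{proof}
Consider a phase with a set $A$ of $m$ waiting agents, followed by greedy agents $b_1,\dots,b_r$, where $1\le r\le m$.
For $b\notin A$, let $q_1(A,b)\ge\dots\ge q_m(A,b)$ be the numbers $w^+(a,b)$, $a\in A$, in sorted order.
Each greedy step destroys at most one singleton.
So when $b_j$ arrives, one of her $j$ best partners in $A$ is still alone, and the step gains at least $q_j(A,b_j)$.
Since the order is uniformly random, $(A,b_j)$ has the same distribution as $(A,b_1)$.
The expected gain of the phase is therefore at least
\[
\EV\Big[\sum_{j=1}^r q_j(A,b_1)\Big]\ \ge\ \frac rm\,\EV\Big[\sum_{a\in A}w^+(a,b_1)\Big]\ =\ r\omega .
\]
Summing over the phases proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:random}]
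The second step of $\gdy$ gains $\omega$ in expectation, and no step has negative gain.
For $\wgdy$ we have $s=\frac n2$, and for $\pair$ we have $s\ge\frac{n-1}2$.
If $\iwa$ ends in phase $i$, then $s\ge2^i-1$ and $n-s\le2^{i+1}-1\le2s+1$, so $s\ge\frac{n-1}3$.
The four bounds now follow from Lemma~\ref{lem:lower} and $\omega\ge\frac2{n(n-1)}w(\pi^*)$.
\end{proof}

\subsection{Worst-Case Performance}

The next lemma completes the proof of Theorem~\ref{thm:random}.

\begin{lemma}\label{lem:upper}
Every waiting algorithm has competitive ratio at most $\frac4n$, and $c_\gdy\le\frac8{n(n-1)}$.
\end{lemma}

\begin{proof}
Take two \emph{leaders} $a$ and $b$ with $w(a,b)=1$.
Every other agent \emph{follows} one of the leaders, chosen by an independent fair coin.
The edge from a follower to her own leader has weight $\epsilon>0$, and all remaining edges have weight $-1$.
The optimum is at least $1$.
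A partition has weight at most $n\epsilon$ if it separates the leaders, and at most $1+n\epsilon$ otherwise.
Let $p$ be the probability, over the coins and the order, that the leaders end up together.
For some outcome of the coins, the ratio is at most $p+n\epsilon$.
As $\epsilon$ can be arbitrarily small, it suffices to bound $p$.

Fix the order, and let the leaders arrive in steps $k<\ell$, say with $a$ first.
An agent only joins a coalition to which she has a positive edge.
Hence, before step $\ell$, any non-singleton coalition consists of $a$ and followers of $a$.
Adding $b$ to such a coalition gains at most $1-1=0$.
So the leaders end up together only if $a$ is still alone when $b$ arrives.

For a waiting algorithm, step $\ell$ must moreover be a greedy step of the phase containing step $k$.
Let $d$ be the number of greedy steps strictly between $k$ and $\ell$.
A follower of $a$ arriving in one of them would join $a$.
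So all $d$ of these agents must follow $b$, which has probability $2^{-d}$.
For fixed $k$, the later greedy steps $\ell$ have $d=0,1,2,\dots$ in turn.
Since $\{k,\ell\}$ is a uniformly random pair of steps,
\[
p\le\binom n2^{-1}\sum_{k=1}^{n-1}\sum_{d\ge0}2^{-d}=\frac4n .
\]

Under $\gdy$, agent $a$ also joins a follower of hers if one has arrived before her.
So all $\ell-2$ followers who precede $b$ must follow $b$.
There are $\ell-1$ choices of $k$, and thus
\[
p\le\binom n2^{-1}\sum_{\ell\ge2}(\ell-1)\,2^{-(\ell-2)}=\frac8{n(n-1)} .\qedhere
\]
\end{proof}

\section{Free Dissolution Model}

In this section, the agents are numbered $1,\dots,n$ in order of arrival.

\subsection{Performance Guarantee}

The algorithm of \citet{BR26} maintains a matching.
For $j<i$, let $p_i(j)$ be the weight of the matched edge at $j$ just before step $i$, or $0$ if $j$ is alone at that time.
Matching $i$ with $j$, after dissolving the pair of $j$ if there is one, has gain $w(i,j)-p_i(j)$.

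\begin{definition}[Dissolution threshold algorithm]
Let $t\ge1$.
An agent $j<i$ is \emph{eligible} in step $i$ if $w(i,j)\ge t\,p_i(j)$.
The \emph{dissolution threshold algorithm} ($t$-$\dta$) matches $i$ with an eligible agent of maximum gain if this gain is positive, and leaves $i$ alone otherwise.
\end{definition}

Only positive edges are ever matched, so $p_i(j)\ge0$.
For $t=1$, the threshold has no effect, and $1$-$\dta$ is the greedy algorithm restricted to matchings.
\citet{BR26} use $t=1+\frac{\sqrt2}2$.

\begin{theorem}\label{thm:dta}
Under free dissolution, $t$-$\dta$ is $\frac1{2t(n-1)}$-competitive for every $t\ge1$.
In particular, $1$-$\dta$ is $\frac1{2(n-1)}$-competitive, and $\big(1+\frac{\sqrt2}2\big)$-$\dta$ has competitive ratio at least $\frac1{(2+\sqrt2)(n-1)}>\frac1{(3+2\sqrt2)n}$.
\end{theorem}

\begin{proof}
Let $W_i$ be the weight of the matching after step $i$, and let $g_i\ge0$ be the gain of that step.
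For all $j<i$,
\begin{equation}\label{eq:key}
w^+(i,j)\le g_i+t\,p_i(j).
\end{equation}
Indeed, the right-hand side is nonnegative, an eligible $j$ satisfies $w(i,j)-p_i(j)\le g_i$, and any other $j$ satisfies $w(i,j)<t\,p_i(j)$.

Let $P_i$ be the total positive weight among the first $i$ agents.
We show by induction that $P_i\le2t(i-1)W_i$, which is clear for $i=1$.
For $i\ge2$, sum \eqref{eq:key} over $j<i$ and use $\sum_{j<i}p_i(j)=2W_{i-1}$ to get
\[
P_i\le P_{i-1}+(i-1)g_i+2tW_{i-1}\le(i-1)\,(2tW_{i-1}+g_i)\le2t(i-1)W_i .
\]
Hence $w(\pi^*)\le P_n\le2t(n-1)W_n$.
\end{proof}

The case $t=1$ shows what is lost by passing through optimal matchings.
Against those, $1$-$\dta$ only has competitive ratio $\Theta\left(\frac1n\right)$ \citep{BR26}, so that route would certify just $\Omega\left(\frac1{n^2}\right)$ for coalition formation.
A threshold is needed for the matching problem, but not for ours.
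Appendix~\ref{app:matching} shows that \eqref{eq:key} yields the constant guarantee for matching as well.

\subsection{An Upper Bound for All Algorithms}

\begin{theorem}\label{thm:impossible}
Under free dissolution, every deterministic algorithm has competitive ratio at most $\frac2{n-1}<\frac{12}n$.
This holds even if the algorithm knows $n$ and all weights lie in $\{-1,0,1\}$.
\end{theorem}

\begin{proof}
Give weight $0$ to all edges among the first $n-1$ agents, and let $\pi$ be the algorithm's partition of these agents.
In each coalition $C\in\pi$, connect $\lceil|C|/2\rceil$ members to agent $n$ with weight $1$, and the other members with weight $-1$.
Whether agent $n$ stays alone, joins a coalition, or is paired after a dissolution, the output has weight at most $1$.
Grouping agent $n$ with all of her positive neighbors yields weight at least $\frac{n-1}2$.
\end{proof}

By Theorems~\ref{thm:dta} and~\ref{thm:impossible}, the optimal competitive ratio under free dissolution is $\Theta\left(\frac1n\right)$, and $t$-$\dta$ attains this order for every fixed $t\ge1$.

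\section{Conclusion}

\begin{table}[t]
\centering
\caption{Competitive ratios for coalition formation, as stated by \citet{BR26} and as proved here.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llcc}
\toprule
Model & Algorithm & Bullinger and Romen & This paper\\
\midrule
Random arrival & $\gdy$ & $\Theta\left(\frac1{n^2}\right)$ & $\big[\frac2{n(n-1)},\frac8{n(n-1)}\big]$\\
 & $\wgdy$ & $\Theta\left(\frac1n\right)$ & $\big[\frac1{n-1},\frac4n\big]$\\
 & $\iwa$ & $\Theta\left(\frac1n\right)$ & $\big[\frac2{3n},\frac4n\big]$\\
 & $\pair$ & -- & $\big[\frac1n,\frac4n\big]$\\
\midrule
Free dissolution & $\big(1+\frac{\sqrt2}2\big)$-$\dta$ & $\ge\frac1{(3+2\sqrt2)n}$ & $\ge\frac1{(2+\sqrt2)(n-1)}$\\
 & $1$-$\dta$ & -- & $\ge\frac1{2(n-1)}$\\
 & any deterministic & $\le\frac{12}n$ & $\le\frac2{n-1}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} compares our bounds with the original statements.
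Under free dissolution, the gap between the guarantee and the impossibility result shrinks from a factor of about $70$ to a factor of $4$.
Under random arrival, the exact computations inside the original proofs give somewhat smaller upper bounds for $\gdy$ and $\wgdy$, of the same order as ours.
We have not revisited the supplementary results of \citet{BR26}, such as those on stopping rules and on the unrestricted greedy algorithm with dissolution.

Two questions remain.
One is the exact constant under free dissolution.
The other, raised by \citet{BR26}, is whether an algorithm with unlimited computational power can beat the order $\frac1n$ under random arrival.
A comparison with $P$ alone cannot establish such a guarantee.
If the positive edges form a star of unit weights and all other edges are very negative, then even the optimum is only $\frac P{n-1}$.

\appendix

\section{Online Matching under Free Dissolution}\label{app:matching}

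The following guarantee is the intermediate step of \citet{BR26}, who adapt it from \citet{McG05}.
Our theorems do not use it.
We derive it from \eqref{eq:key} by a primal-dual argument in the spirit of \citet{CTV15}.

\begin{proposition}
For $t=1+\frac{\sqrt2}2$, every matching has weight at most $3+2\sqrt2$ times that of the output of $t$-$\dta$.
\end{proposition}

\begin{proof}
Let $y(j)$ be the largest weight of an edge ever matched at $j$, or $0$ if there is none.
Since $g_i\le y(i)$ and $p_i(j)\le y(j)$, inequality~\eqref{eq:key} gives $w(i,j)\le t\,(y(i)+y(j))$.
So every matching has weight at most $t\sum_jy(j)$.

Charge each positive $y(j)$ to an edge at $j$ that attains it.
An edge of the output is charged at most twice.
A dissolved edge is charged at most once, because a strictly heavier edge replaces it at one of its endpoints.
Thus $\sum_jy(j)\le2W_n+D$, where $D$ is the total weight of the dissolved edges.
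A step that dissolves $e$ gains at least $(t-1)w(e)$, so $D\le\frac{W_n}{t-1}$.
Finally, $t\big(2+\frac1{t-1}\big)=3+2\sqrt2$.
\end{proof}

\end{document}
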